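\documentclass[runningheads,envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\game}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}
\title{The Limits of Global Propagation: Value Iteration Is Optimal Among Monotone Algorithms for Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Limits of Global Propagation}
\institute{}
\maketitle

\begin{abstract}
\emph{Value iteration (VI)} is the standard method for stochastic games with the reachability objective, but it can take exponentially many iterations. A natural remedy is to supplement its local updates with \emph{global propagation}, for instance along widest paths. Now that these games are known to be solvable in polynomial time, one may hope that some such variant of VI converges quickly. We prove that no \emph{monotone} variant does. Our model allows any number of auxiliary variables and arbitrary order-preserving binary operations on reals, all tailored to the game graph. There is a constant $c>0$ such that, on games with $N$ states and expected duration $O(1/\varepsilon)$, where $\varepsilon\ge 2^{-N^{c}}$, every monotone algorithm with precision $\varepsilon$ needs $2^{N^{c}}$ operations or $\Omega(1/\varepsilon)$ sequential steps. Plain VI meets this bound up to logarithmic factors. The hard games have no nontrivial end components, and the same proof gives an exponential lower bound for mean-payoff games.
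\end{abstract}

\section{Introduction}

\subsection{Stochastic Game (SG)}
In a \emph{stochastic game}~\cite{Condon92}, two players move a token on a finite graph. The owner of the current state picks an action, and the next state is drawn from a distribution attached to that action. \emph{Maximizer} wants the token to reach a target state, and \emph{Minimizer} wants to prevent this. The probability of reaching the target under optimal play is the \emph{value}. Computing it is a basic task in probabilistic verification.

The complexity of this task was open for over thirty years. In 2026 it was shown to be solvable in quasipolynomial time~\cite{OpenAIQP,SoleymaniF26}, and then in polynomial time~\cite{OpenAILP,Fearnley26}. The polynomial algorithm is a recursive search steered by a market of weighted predictions. It bears little resemblance to existing solvers, and the exponents obtained for it so far are in the dozens~\cite{Comin26}.

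\subsection{Value Iteration (VI)}
Existing solvers mostly rely on \emph{value iteration}~\cite{ChatterjeeH08}, which repeatedly applies the \emph{Bellman operator} to a vector of estimates. The operator is built from maxima, minima and averages, so it is \emph{monotone}. Monotonicity is what makes VI easy to trust: lower bounds are mapped to lower bounds, and upper bounds to upper bounds.

The weakness of VI is that each iteration moves information by one transition. If plays last $T$ steps on average, then VI may need about $T$ iterations, and $T$ can be exponential in the size of the game.

\subsection{Bounded Value Iteration (BVI) and Global Propagation}
\emph{Bounded value iteration}~\cite{Brazdil14,HaddadM18,Kelmendi18} maintains both a lower and an upper bound, and stops when they are close. Phalakarn, Takisaka, Haas and Hasuo~\cite{PTHH20} added \emph{global propagation} to it. Each of their iterations solves a widest path problem, and thereby moves information across the entire graph. This makes the upper bounds converge in the presence of end components. They proposed looking for further instances of the idea.

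How much can global propagation achieve? In a deterministic game with one player, the gain is exponential: repeated squaring covers $T$ steps in $O(\log T)$ rounds (Prop.~\ref{prop:upper}). A comparable construction for two players would give a polynomial-time algorithm with the simplicity of VI.

\subsection{Contribution: A Tight Lower Bound for All Monotone Algorithms}
We show that no such construction exists. To cover all candidates at once, we model an algorithm as a \emph{monotone real circuit}, whose gates are arbitrary nondecreasing functions of two reals. The circuit may depend in any way on the game graph and on the precision. Its inputs are the probabilities with which actions lead directly to the target. Bellman updates in any order, widest and shortest paths, damping, rounding, and all combinations of these fit the model.

\medskip\noindent\textbf{Main result} (Thm.~\ref{thm:main}).
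\emph{For every large $w$ and every $\varepsilon\ge 2^{-w}$, there is a family of SGs on a common set of at most $w^{39}$ states, with expected duration $O(1/\varepsilon)$, for which the following holds. Every monotone circuit that approximates their values within $\varepsilon$ has more than $2^{w}$ nodes, or has depth at least $1/(80\varepsilon)-2$.}

\medskip
VI achieves depth $1/\varepsilon$ up to logarithmic factors, so it is essentially optimal. Even subexponentially many auxiliary quantities, computed in parallel, cannot shorten it by more than those factors. Taking $\varepsilon=2^{-w}$ gives games of bit size polynomial in $w$ on which every monotone algorithm makes $2^{\Omega(w)}$ operations.

The theorem does not cover steps that subtract one computed quantity from another, or that extract a strategy from an estimate. Examples are strategy iteration and the player reduction of~\cite{PTHH20}. Some restriction of this kind is unavoidable, as we explain in~\S\ref{sec:consequences}. A BVI algorithm is covered as soon as \emph{one} of its two bounds is computed monotonically.

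The proof has three steps.
\begin{itemize}
\item (Test games) Each player holds a \emph{certificate}, made of a strategy and a potential. The difference of the two potentials is a \emph{height} function on states. A correct circuit must, in effect, find a move allowed by both strategies along which the height fails to increase.
\item (Regular sets) We show that each node of a small circuit pins down Maximizer's certificate at only a few states.
\item (Descent) We walk from the output towards the inputs. Whenever Maximizer's move at a state gets pinned down, we arrange that it leads to a higher state. Each step raises the relevant heights by only one unit, so the walk lasts as long as the range of the potentials.
\end{itemize}
The main obstacle is that a height is the difference of two private numbers, each with exponentially many possible values. A large set of certificates can omit any given value at any given state, so we cannot prescribe heights freely. We get around this by needing an exact height at just one new state per step, a state that we choose ourselves.

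\subsection{Related Works}
Exponential lower bounds are known for particular algorithms, including VI~\cite{HaddadM18} and many forms of strategy iteration~\cite{Friedmann11,vanDijkLM23}. Lower bounds for first-order accelerations of VI~\cite{GoyalG23,LeeR23} allow general linear updates, but they apply only while the number of iterations is below the number of states.

The closest results in spirit are the lower bounds on universal trees for parity games~\cite{Czerwinski19} and on universal graphs for mean-payoff games~\cite{FijalkowGO20}. They concern iterations that keep one label per state, taken from a fixed ordered structure. Our model places no such restriction on what is stored or on how it is combined. We know of no published lower bound for these games that allows arbitrary monotone real operations.

The first lower bounds for monotone real circuits are due to Pudl\'ak~\cite{Pudlak97} and to Haken and Cook~\cite{HakenC99}. The architecture of our proof comes from \emph{lifting} theorems for such circuits~\cite{GargGKS20,LovettMMPZ22}: discard a few inputs at each gate, then descend through dense sets. We also borrow density restoration~\cite{GoosPW20} and the use of spread set systems~\cite{LovettMMPZ22}. The descent imitates the adversary for the ordering principle in resolution~\cite{BonetG01}, and our sparse marks are inspired by lower bounds for set disjointness~\cite{Razborov92}. Potentials as certificates are classical~\cite{GurvichKK88}. The treatment of heights is what is specific to this paper. We do not invoke a lifting theorem, and the proof is self-contained.

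\subsection{Organization}
After the preliminaries in~\S\ref{sec:prelim}, we introduce the hard games in~\S\ref{sec:vi} and see what monotone circuits can do on them. The lower bound is proved in~\S\ref{sec:lower}. Its consequences and its scope are the subject of~\S\ref{sec:consequences}.

\section{Preliminaries}\label{sec:prelim}
We write $[n]=\{1,\dots,n\}$. For a vector $\sigma$ and a set $J$ of indices, $\sigma_J$ is the restriction of $\sigma$ to $J$.

We use three standard facts about the relative entropy $\KL$, measured in nats~\cite{CoverT06}.
\begin{itemize}
\item It obeys the chain rule. If the reference measure is a product, then $\KL$ is at least the sum of the relative entropies of the marginals.
\item A distribution on $[R]$ with support $Y$ has relative entropy at least $\ln(R/|Y|)\ge 1-|Y|/R$ with respect to the uniform distribution.
\item For Bernoulli distributions with means $q\le p$, we have $\KL(q\|p)\ge (p-q)^2/(2p)$.
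\end{itemize}

\subsection{Stochastic Games}
\begin{definition}[stochastic game (SG), value]
An \emph{SG} $\game$ has a finite set of states, each owned by Maximizer or by Minimizer. Among them are an initial state $s_I$, an absorbing \emph{target} $\one$ and an absorbing \emph{sink} $\zero$. Each state $s$ has a finite nonempty set $\Av(s)$ of actions, and each of these has a distribution over next states. A \emph{strategy} selects an action at every state of one player. The \emph{value} is
\[
V(\game)(s)=\max_{\sigma}\min_{\tau}\mathbb{P}^{\sigma,\tau}_s(\Diamond\one)=\min_{\tau}\max_{\sigma}\mathbb{P}^{\sigma,\tau}_s(\Diamond\one),
\]
where $\sigma$ ranges over Maximizer's strategies and $\tau$ over Minimizer's~\cite{Condon92}.
\end{definition}

\subsection{Monotone Circuits}
\begin{definition}[monotone circuit]
A \emph{monotone circuit} is a finite acyclic graph with a designated output node. Each node is an input variable, a real constant, or a \emph{gate}. A gate has two predecessors, possibly equal, and applies to them a function $\mathbb{R}^2\to\mathbb{R}$ that is nondecreasing in each argument. The \emph{depth} is the largest number of gates on a path to the output.
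\end{definition}
Gates need not be continuous or computable. We use only the following property of them: if a gate is larger on one input vector than on another, then so is one of its predecessors.

\section{(Bounded) Value Iteration as Monotone Computation}\label{sec:vi}

\subsection{The Games}
\begin{definition}[the SG $\game_\theta(r)$]\label{def:game}
Fix integers $n,m\ge1$, and let $Q=[n]$ and $E=Q\times[m]\times Q$. For $\theta\in(0,1)$ and $r\in[0,1]^E$, the SG $\game_\theta(r)$ is as follows.
\begin{itemize}
\item Maximizer owns the states $v\in Q$, one of which is $s_I$. At $v$, the action $i\in[m]$ leads to the state $(v,i)$.
\item Minimizer owns the states $(v,i)$. There the action $u\in Q$ leads to $u$ with probability $1-\theta$, to $\one$ with probability $\theta r_{v,i,u}$, and to $\zero$ otherwise.
\end{itemize}
We write $\val_\theta(r)=V(\game_\theta(r))(s_I)$. A circuit with inputs $(r_e)_{e\in E}$ is \emph{$\varepsilon$-accurate} if its output is within $\varepsilon$ of $\val_\theta(r)$ for every $r$.
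\end{definition}
A play lasts $1/\theta$ rounds in expectation, and the only end components are $\{\one\}$ and $\{\zero\}$. Strategies $\sigma\in[m]^Q$ and $\tau\in Q^{Q\times[m]}$ determine a sequence $v_0=s_I$, $v_{j+1}=\tau(v_j,\sigma_{v_j})$, which the play follows until it is absorbed. Hence
\begin{equation}\label{eq:payoff}
\mathbb{P}^{\sigma,\tau}_{s_I}(\Diamond\one)=\sum_{j\ge0}\theta(1-\theta)^j\,r_{v_j,\sigma_{v_j},v_{j+1}}.
\end{equation}

\subsection{Local and Global Propagation}
\begin{definition}[monotone iteration]\label{def:iteration}
A \emph{monotone iteration} of \emph{step size} $S$ and \emph{step depth} $d$ is a sequence $Z_0,Z_1,\dots$ of vectors, of any lengths, that depend on $r$. The vector $Z_0$ is constant. Each $Z_{j+1}$ is computed from $r$ and $Z_j$ by a monotone circuit with several outputs, at most $S$ nodes and depth at most $d$. The circuit may vary with $j$.
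\end{definition}

\begin{example}
A Bellman update on a game with $N$ states has polynomial size and logarithmic depth. Widest path widths, for weights that are already computed, are obtained by $\lceil\log_2N\rceil$ matrix squarings over $(\max,\min)$. This has size $O(N^3\log N)$ and depth $O(\log^2N)$. Shortest paths are similar. Any schedule that mixes these operations is therefore a monotone iteration.
\end{example}

The next bounds are the ones to compare with our main theorem.

\begin{proposition}\label{prop:upper}
Let $\varepsilon\in(0,1)$ and $T=\lceil\theta^{-1}\ln(1/\varepsilon)\rceil$.
\begin{enumerate}
\item VI is an $\varepsilon$-accurate monotone circuit with $O(Tn^2m)$ nodes and depth $O(T\log(2nm))$.
\item If $m=1$, so that Maximizer has no choices, there is an $\varepsilon$-accurate monotone circuit with $O(n^3\log(2T))$ nodes and depth $O(\log(2n)\log(2T))$.
\end{enumerate}
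\end{proposition}
\begin{proof}
By~\eqref{eq:payoff}, stopping the game after $T$ or more rounds changes its value by at most $(1-\theta)^T\le\varepsilon$. For item~1, start from $f=0$ and apply $T$ times the update
\[
f(v)\leftarrow\max_i\min_u\bigl(\theta r_{v,i,u}+(1-\theta)f(u)\bigr).
\]
For item~2, put $A_1(v,u)=\theta r_{v,1,u}$ and $A_{2j}(v,u)=\min_z\bigl(A_j(v,z)+(1-\theta)^jA_j(z,u)\bigr)$. Output $\min_uA_j(s_I,u)$ for the first power of two $j\ge T$. \qed
\end{proof}

\section{Our Lower Bound: Monotone Circuits Must Count Heights One by One}\label{sec:lower}
Throughout this section, $w$ is an integer larger than a suitable absolute constant, and $R$ is an integer with $1\le R\le2^w$. We fix
\[
n=w^6,\quad m=w^{32},\quad p=w^{-3},\quad D=3w,\quad \lambda=n^2,\quad k=\lfloor D/\log_2\lambda\rfloor .
\]
Note that $k\le D$. We have not tried to optimize these exponents.

\subsection{Test Games: from Certificates to SGs}
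\begin{definition}[certificates, test vectors]\label{def:cert}
A \emph{Maximizer certificate} is a triple $x=(\sigma,\varphi,\alpha)$ of a strategy $\sigma\in[m]^Q$, \emph{marks} $\varphi\in\{0,1\}^Q$ and \emph{offsets} $\alpha\in[R]^Q$. A \emph{Minimizer certificate} is a triple $y=(\tau,\psi,\beta)$ of a strategy $\tau\in Q^{Q\times[m]}$, marks $\psi\in\{0,1\}^Q$ and offsets $\beta\in[R]^Q$. Their \emph{potentials} are
\[
a_v=\varphi_v\,(R+\alpha_v)\in[0,2R],\qquad b_v=\psi_v\,(\beta_v-R)\in[-R,0].
\]
Their \emph{test vectors} $r^x,r^y\in[0,1]^E$ are
\[
r^x_{v,i,u}=\begin{cases}\frac12+\frac{a_v-a_u+1}{8R}&\text{if }i=\sigma_v,\\0&\text{otherwise,}\end{cases}
\qquad
r^y_{v,i,u}=\begin{cases}\frac12+\frac{b_v-b_u}{8R}&\text{if }u=\tau(v,i),\\1&\text{otherwise.}\end{cases}
\]
For a node $g$ of a circuit, $g(x)$ and $g(y)$ denote its values on $r^x$ and $r^y$. The circuit \emph{separates} if its output node $g$ satisfies $g(x)>g(y)$ for all $x$ and $y$.

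A \emph{random} certificate has independent coordinates. Each mark is $1$ with probability $p$, and all other coordinates are uniform. We write $\Omega$ for the set of Maximizer certificates and $\mu$ for this distribution on it.
\end{definition}

\begin{lemma}\label{lem:gap}
If $\theta\le1/(6R)$, then $\val_\theta(r^x)-\val_\theta(r^y)\ge1/(16R)$ for all $x,y$.
\end{lemma}
\begin{proof}
For any sequence $v_0,v_1,\dots$ we have
\[
\sum_{j\ge0}(1-\theta)^j(a_{v_j}-a_{v_{j+1}})=a_{v_0}-\sum_{j\ge0}\theta(1-\theta)^ja_{v_{j+1}}\ge-2R .
\]
By~\eqref{eq:payoff}, the strategy $\sigma$ therefore guarantees at least $\frac12+\frac{1-2R\theta}{8R}$ in $\game_\theta(r^x)$. The same sum for $b$ is at most $R$, so $\tau$ concedes at most $\frac12+\frac{R\theta}{8R}$ in $\game_\theta(r^y)$. The difference is $(1-3R\theta)/(8R)\ge1/(16R)$. \qed
\end{proof}

Given $x$ and $y$, the \emph{height} of $v\in Q$ is $h_v=a_v-b_v-2R$, and its \emph{successor} is $v^+=\tau(v,\sigma_v)$.

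\begin{lemma}\label{lem:height}
\begin{enumerate}
\item If $\varphi_v=\psi_v=1$, then $h_v=\alpha_v-\beta_v$. Otherwise $h_v\le0$.
\item If $r^x_{v,i,u}>r^y_{v,i,u}$, then $i=\sigma_v$, $u=v^+$ and $h_u\le h_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item~1 follows by inspecting the four cases. In item~2, all entries lie in $[0,1]$, so the strict inequality forces $i=\sigma_v$ and $u=\tau(v,i)$. It then reads $a_v-a_u+1>b_v-b_u$, that is, $h_u<h_v+1$. Heights are integers. \qed
\end{proof}

\subsection{Regular Sets: Fixing a Few States}
We next show that every large set of Maximizer certificates contains a subset that is fixed at a few states and looks random elsewhere.

\begin{definition}[restriction, regular set]\label{def:regular}
A \emph{restriction} $\rho$ consists of sets $K(\rho)\subseteq F(\rho)\subseteq Q$, a prescribed action $\sigma_v$ for each $v\in K(\rho)$, and a prescribed pair $(\varphi_v,\alpha_v)$ for each $v\in F(\rho)$. It is \emph{small} if $|K(\rho)|\le k$ and $|F(\rho)|\le2D$. Let $\Omega_\rho$ be the set of certificates that agree with $\rho$, and let $\mu_\rho=\mu(\,\cdot\mid\Omega_\rho)$.

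A set $X\subseteq\Omega_\rho$ is \emph{$\rho$-regular} if the following hold, where $\nu=\mu(\,\cdot\mid X)$.
\begin{itemize}
\item[] \textup{(R1)} $\mu_\rho(X)\ge2^{-D}$.
\item[] \textup{(R2)} $\nu[\sigma_J=\pi]\le(2\lambda/m)^{|J|}$ for all $J\subseteq Q\setminus K(\rho)$ and $\pi\in[m]^J$.
\item[] \textup{(R3)} $\nu[\varphi_v=1\text{ for all }v\in J]\le(2p)^{|J|}$ for all $J\subseteq Q\setminus F(\rho)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:restore}
Let $B\subseteq\Omega$ with $\mu(B)\ge2^{-D}$, and let $H\subseteq Q$ with $|H|\le k$. There is a small restriction $\rho$ with $H\subseteq F(\rho)$ such that $B\cap\Omega_\rho$ is $\rho$-regular.
\end{lemma}
\begin{proof}
Among all restrictions with $H\subseteq F(\rho)$, choose one that maximizes the score
\[
\mu_\rho(B)\cdot\lambda^{-|K(\rho)|}\cdot2^{-|F(\rho)\setminus H|}.
\]
By averaging, some restriction with $K=\emptyset$ and $F=H$ has score at least $\mu(B)$. So the maximum is at least $2^{-D}$. This gives (R1), as well as $|K(\rho)|\le k$ and $|F(\rho)|\le D+k\le2D$.

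Suppose (R2) fails for $J$ and $\pi$. Prescribing $\sigma_J=\pi$ multiplies the conditional measure of $B$ by more than $(2\lambda)^{|J|}$. By averaging, we can then prescribe the marks and offsets on $J\setminus F(\rho)$ without lowering that measure. The other two factors of the score shrink by at most $(2\lambda)^{|J|}$. The score thus increases, a contradiction.

If (R3) fails for $J$, then prescribing the mark $1$ on $J$ multiplies the measure by more than $2^{|J|}$. We prescribe the offsets on $J$ by averaging, and again the score increases. \qed
\end{proof}

We will need to give one more state an exact offset. This is an event of probability about $1/R$, so conditioning on it could destroy (R2) and (R3). The next lemma shows that, for most states and most offsets, enough of both survives.

\begin{definition}[free pair]\label{def:free}
Let $X$ be $\rho$-regular and $\nu=\mu(\,\cdot\mid X)$. For $x\in X$, let $Y_u(x)$ be the set of offsets at $u$ of those certificates in $X$ that have the same strategy and the same marks as $x$. A pair $(u,\xi)\in(Q\setminus F(\rho))\times[R]$ is \emph{free} for $X$ if
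\[
\nu\bigl[\varphi_u=1\text{ and }\xi\in Y_u(x)\bigr]\ge p/4 .
\]
\end{definition}

\begin{lemma}\label{lem:free}
Let $\rho$ be small and let $X$ be $\rho$-regular.
\begin{enumerate}
\item For at least $3n/4$ states $u$, the pair $(u,\xi)$ is free for at least $0.9R$ values $\xi$.
\item If $(u,\xi)$ is free, there is a distribution $\nu^\circ$ on $\{x\in X\mid\varphi_u=1,\ \alpha_u=\xi\}$ such that
\begin{align}
\nu^\circ[\sigma_J=\pi]&\le(4/p)\,(2\lambda/m)^{|J|}&&\text{for all }J\subseteq Q\setminus K(\rho),\ \pi\in[m]^J,\label{eq:spreadsigma}\\
\nu^\circ[\varphi_v=1]&\le16p&&\text{for all }v\notin F(\rho)\cup\{u\}.\label{eq:spreadmark}
\end{align}
\end{enumerate}
\end{lemma}
\begin{proof}
For item~1, put $q_u=\nu[\varphi_u=1]$. By (R1), $\KL(\nu\|\mu_\rho)=\ln(1/\mu_\rho(X))\le D$. Apply the chain rule, revealing $(\sigma,\varphi)$ first and $\alpha$ second. Since $\mu_\rho$ is a product measure, the facts in~\S\ref{sec:prelim} give
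\[
D\ \ge\sum_{u\notin F(\rho)}\Bigl(\KL(q_u\|p)+\Ex_\nu\bigl[1-|Y_u(x)|/R\bigr]\Bigr).
\]
The summands are nonnegative, so at most $40D/p=120w^4$ of them exceed $p/40$. As $120w^4+2D\le n/4$, at least $3n/4$ states $u\notin F(\rho)$ have a summand of at most $p/40$.

Take such a state $u$. We have $q_u\ge p/2$, since otherwise $\KL(q_u\|p)\ge p/8$. Also, the average of $\nu[\xi\notin Y_u(x)]$ over $\xi\in[R]$ is at most $p/40$. By Markov's inequality, $\nu[\xi\notin Y_u(x)]\le p/4$ for at least $0.9R$ values $\xi$. For each of these, $(u,\xi)$ is free.

For item~2, draw $x$ from $\nu$ conditioned on the event in Def.~\ref{def:free}. Replace it with a certificate in $X$ that has the same strategy, the same marks, and offset $\xi$ at $u$. Let $\nu^\circ$ be the resulting distribution. An event that depends only on $(\sigma,\varphi)$ is at most $4/p$ times as likely under $\nu^\circ$ as under $\nu$. Thus (R2) gives~\eqref{eq:spreadsigma}. Applying (R3) with $J=\{u,v\}$ gives $\nu^\circ[\varphi_v=1]\le(4/p)(2p)^2=16p$. \qed
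\end{proof}

\subsection{Families: from Nodes to Regular Sets}
From now on we fix a monotone circuit with at most $2^w$ nodes. We list them as $g_1,\dots,g_s$, each gate after its predecessors. The following construction depends on the circuit and involves no Minimizer certificate.

\begin{definition}[family, cover, frame]\label{def:family}
We define sets $\Omega=\Omega^0\supseteq\Omega^1\supseteq\dots\supseteq\Omega^s$ in turn. Suppose $\Omega^{j-1}$ is defined.
\begin{itemize}
\item For each small $\rho$ such that $\Omega^{j-1}$ has a $\rho$-regular subset, choose one on which the minimum of $g_j$ is as large as possible. It is the \emph{family} $X(g_j,\rho)$.
\item We say $\rho$ \emph{covers} $x$ at $g_j$ if $x\in\Omega_\rho$, the family $X(g_j,\rho)$ is defined, and $g_j(x')\ge g_j(x)$ for every $x'\in X(g_j,\rho)$.
\item The set $\Omega^j$ consists of those $x\in\Omega^{j-1}$ with the following property: for every $H\subseteq Q$ with $|H|\le k$, some $\rho$ with $H\subseteq F(\rho)$ covers $x$ at $g_j$.
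\end{itemize}
A \emph{frame} is a tuple $(g,\rho,u,\xi)$ such that $X(g,\rho)$ is defined and $(u,\xi)$ is free for it. Its \emph{members} are the certificates in $X(g,\rho)$ with $\varphi_u=1$ and $\alpha_u=\xi$. Every frame has a member, by Lem.~\ref{lem:free}.
\end{definition}

We record two counts. The number of sets $H$ with $|H|\le k$ is at most
\[
(n+1)^k\le2^{0.6D}=2^{1.8w}.
\]
The number of small restrictions is at most $(2n(m+1)R+1)^{2D}\le2^{12w^2}$, so there are at most $2^{13w^2}$ families.

\begin{lemma}\label{lem:errors}
We have $\mu(\Omega^s)\ge1/2$. Consequently, if $\rho_0$ is the empty restriction, then $X(g,\rho_0)$ is defined for every node $g$.
\end{lemma}
\begin{proof}
Fix $j$ and $H$. Let $B$ be the set of $x\in\Omega^{j-1}$ that are covered at $g_j$ by no $\rho$ with $H\subseteq F(\rho)$. Suppose $\mu(B)\ge2^{-D}$. Lem.~\ref{lem:restore} gives a small $\rho$ with $H\subseteq F(\rho)$ and a $\rho$-regular set $X\subseteq B$. Let $x$ minimize $g_j$ on $X$. Then $X(g_j,\rho)$ is defined, and by its choice $g_j$ is at least $g_j(x)$ everywhere on it. So $\rho$ covers $x$, contradicting $x\in B$.

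Hence $\mu(B)<2^{-D}$. Summing over $j$ and $H$ gives $\mu(\Omega\setminus\Omega^s)\le2^{w+1.8w-3w}\le1/2$. Finally, each $\Omega^{j-1}$ is itself $\rho_0$-regular, since conditioning on it at most doubles probabilities. \qed
\end{proof}

\subsection{Choosing Minimizer's Certificate}
We use one Minimizer certificate for the entire descent. It is chosen at random, with the help of the following standard second-moment estimate.

\begin{lemma}\label{lem:spread}
Let $I$ be a random subset of a finite set $U$, with $|I|\le\ell$ and $\Pr[J\subseteq I]\le\kappa^{-|J|}$ for all $J\subseteq U$. Let $\Gamma$ be a positive integer. Let $W$ contain each element of $U$ independently with probability $\eta\ge2\ell\Gamma/\kappa$. Then, with probability at least $1-2^{-\Gamma}$, the set $W$ contains some set in the support of $I$.
\end{lemma}
\begin{proof}
Put $q=2\ell/\kappa$. As $\Gamma q\le\eta$, we can couple $W$ so that it contains $\Gamma$ independent random sets of density $q$. It suffices to show that one such set $W'$ succeeds with probability at least $1/2$.

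Let $Z=\sum_{I_0\subseteq W'}\Pr[I=I_0]\,q^{-|I_0|}$. Then $\Ex Z=1$. With $I'$ an independent copy of $I$,
\[
\Ex Z^2=\Ex\,q^{-|I\cap I'|}\le\Ex_I\sum_{J\subseteq I}q^{-|J|}\Pr[J\subseteq I']\le\Bigl(1+\frac1{q\kappa}\Bigr)^{\ell}<2 .
\]
Therefore $\Pr[Z>0]\ge(\Ex Z)^2/\Ex Z^2\ge1/2$. \qed
\end{proof}

In the next lemma, (Y1) supplies a new state of any desired height. Property (Y2) says that, on passing from a gate to its predecessors, all newly fixed states can be kept low and all newly fixed actions can be directed to that new state.

\begin{lemma}\label{lem:exchange}
There is a Minimizer certificate $y=(\tau,\psi,\beta)$ such that the following hold for every integer $t$ with $1\le t\le R/2$.

\smallskip\noindent\textup{(Y1)} For any two families, possibly equal, there is a state $u'$ with $\psi_{u'}=1$ such that $(u',\beta_{u'}+t)$ is free for both.

\smallskip\noindent\textup{(Y2)} Let $(g,\rho,u,\xi)$ be a frame in which $g$ is a gate with predecessors $g',g''$. Let $H\subseteq Q$ with $|H|\le k$. Then there are a member $x=(\sigma,\varphi,\alpha)$ of the frame, restrictions $\rho',\rho''$ and a state $u'$ such that
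\begin{itemize}
\item[] \textup{(a)} $\rho'$ covers $x$ at $g'$, $\rho''$ covers $x$ at $g''$, and $H\subseteq F(\rho')\cap F(\rho'')$;
\item[] \textup{(b)} $\psi_{u'}=1$, and $(u',\beta_{u'}+t)$ is free for $X(g',\rho')$ and for $X(g'',\rho'')$;
\item[] \textup{(c)} $\varphi_v\psi_v=0$ for each $v\in F(\rho')\cup F(\rho'')$ outside $F(\rho)\cup\{u\}$;
\item[] \textup{(d)} $\tau(v,\sigma_v)=u'$ for each $v\in K(\rho')\cup K(\rho'')$ outside $K(\rho)$.
\end{itemize}
\end{lemma}
\begin{proof}
We draw $y$ at random, first $(\psi,\beta)$ and then $\tau$.

\smallskip\noindent\emph{Property (Y1).} Fix two families and $t$. By Lem.~\ref{lem:free}, there are at least $n/2$ states at which at least $0.8R$ offsets are free for both families. At each such state, at least $0.3R$ of these offsets exceed $t$, and so have the form $\beta+t$ with $\beta\in[R]$. Each such state therefore satisfies (Y1) with probability at least $0.3p$, independently of the others. All of them fail with probability at most $e^{-0.15np}=e^{-0.15w^3}$. There are at most $2^{26w^2+w}$ choices of the two families and $t$, so (Y1) holds with probability $1-o(1)$ as $w\to\infty$.

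\smallskip\noindent\emph{Item (a).} Call a choice of the frame, $H$ and $t$ in (Y2) a \emph{case}. There are at most $2^{13w^2}\cdot nR\cdot2^{1.8w}\cdot R\le2^{14w^2}$ cases. Fix one, and let $\nu^\circ$ be the distribution on its members given by Lem.~\ref{lem:free}.

If $g=g_j$, every member $x$ lies in $\Omega^{j-1}$, and $g',g''$ precede $g$ in the list. So we can fix restrictions $\rho'(x),\rho''(x)$ that satisfy (a). These choices do not depend on $y$. Let $F^*(x)$ and $K^*(x)$ be the sets of states $v$ that occur in (c) and (d), respectively. Then $|F^*(x)|\le4D=12w$ and $|K^*(x)|\le2k\le6w$.

\smallskip\noindent\emph{Item (c).} Put $\omega_v=\nu^\circ[v\in F^*(x)\text{ and }\varphi_v=1]$. We have $\sum_v\omega_v\le12w$, and $\omega_v\le16p$ by~\eqref{eq:spreadmark}. The members that violate (c) have $\nu^\circ$-measure at most $\Sigma=\sum_v\omega_v\psi_v$. Using $e^z-1\le2z$ for $z\in[0,1]$, we get
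\[
\Ex_\psi\,e^{\Sigma/(16p)}=\prod_v\Bigl(1+p\bigl(e^{\omega_v/(16p)}-1\bigr)\Bigr)\le\exp\Bigl(\frac18\sum_v\omega_v\Bigr)\le e^{1.5w}.
\]
Hence $\Pr_\psi[\Sigma>1/2]\le e^{1.5w-w^3/32}$. By a union bound, we can fix $(\psi,\beta)$ so that (Y1) holds and $\Sigma\le1/2$ in every case.

\smallskip\noindent\emph{Item (b).} By (Y1), each member $x$ has a state $u'(x)$ that satisfies (b) for $\rho'(x)$ and $\rho''(x)$. The members satisfying (c) have $\nu^\circ$-measure at least $1/2$. So there is a single state $u'$ such that the members that satisfy (c) and have $u'(x)=u'$ have measure at least $1/(2n)$. Let $\nu^*$ be $\nu^\circ$ conditioned on this set. Neither $u'$ nor $\nu^*$ depends on $\tau$.

\smallskip\noindent\emph{Item (d).} Draw $x$ from $\nu^*$, and let $I=\{(v,\sigma_v)\mid v\in K^*(x)\}$. This is a subset of $(Q\setminus K(\rho))\times[m]$ of size at most $6w$. By~\eqref{eq:spreadsigma}, every nonempty $J$ satisfies
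\[
\Pr[J\subseteq I]\le\frac{8n}{p}\Bigl(\frac{2\lambda}{m}\Bigr)^{|J|}\le\kappa^{-|J|},\qquad\text{where }\kappa=\frac{pm}{16n\lambda}=\frac{w^{11}}{16}.
\]
For random $\tau$, the set $W=\{(v,i)\mid\tau(v,i)=u'\}$ contains each pair independently with probability $1/n=w^{-6}$. We apply Lem.~\ref{lem:spread} with $\ell=6w$ and $\Gamma=w^3$, which is allowed since $2\ell\Gamma/\kappa=192w^{-7}\le w^{-6}$. With probability at least $1-2^{-w^3}$, some $x$ in the support of $\nu^*$ satisfies (d). This $x$ also satisfies (a), (b) and (c).

Since $2^{14w^2}\cdot2^{-w^3}<1$, some $\tau$ works in all cases at once. \qed
\end{proof}

\subsection{Descent and the Main Theorem}
Fix $y$ as in Lem.~\ref{lem:exchange}. The members of a frame $(g,\rho,u,\xi)$ agree on their actions at $K(\rho)$, and on their marks and offsets at $F(\rho)\cup\{u\}$. The frame therefore determines the successor $v^+$ of each $v\in K(\rho)$, and the height $h_v$ of each $v\in F(\rho)\cup\{u\}$.

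\begin{definition}[safe frame]
Let $t\ge1$. A frame $(g,\rho,u,\xi)$ is \emph{$t$-safe} if
\begin{itemize}
\item[] \textup{(S1)} $g(x)>g(y)$ for every $x\in X(g,\rho)$;
\item[] \textup{(S2)} $h_u=t$, and $h_v<t$ for every $v\in F(\rho)$;
\item[] \textup{(S3)} every $v\in K(\rho)$ has $v^+\in F(\rho)\cup\{u\}$ and $h_{v^+}>h_v$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:leaf}
The node of a $t$-safe frame is a gate.
\end{lemma}
\begin{proof}
By (S1), the node is not a constant. Suppose it is the input $r_{v,i,z}$. By (S1) and Lem.~\ref{lem:height}, every $x\in X(g,\rho)$ has $\sigma_v=i$ and $h_{v^+}\le h_v$. Since $2\lambda/m<1$, the first of these facts and (R2) force $v\in K(\rho)$. The second fact, applied to a member of the frame, then contradicts (S3). \qed
\end{proof}

\begin{lemma}\label{lem:step}
If a gate $g$ has a $t$-safe frame and $t+1\le R/2$, then one of its predecessors has a $(t+1)$-safe frame.
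\end{lemma}
\begin{proof}
Let the frame be $(g,\rho,u,\xi)$. Put $H=\{v^+\mid v\in K(\rho)\}$, so that $|H|\le k$. Apply (Y2), with $t+1$ in place of $t$, to obtain $x,\rho',\rho''$ and $u'$.

We have $g(x)>g(y)$ by (S1). As the gate is monotone, one of its predecessors, say $g'$, satisfies $g'(x)>g'(y)$. By (b), the tuple $(g',\rho',u',\beta_{u'}+t+1)$ is a frame. We claim that it is $(t+1)$-safe. Note that $x$ agrees with $\rho'$ and is a member of the old frame. The two frames therefore agree wherever both prescribe something on $F(\rho')$.

(S1) Since $\rho'$ covers $x$ at $g'$, every $x'\in X(g',\rho')$ has $g'(x')\ge g'(x)>g'(y)$.

(S2) In the new frame, both certificates mark $u'$, so $h_{u'}=t+1$ by Lem.~\ref{lem:height}. Let $v\in F(\rho')$. If $v\in F(\rho)\cup\{u\}$, then its height is unchanged, and is at most $t$. Otherwise $h_v\le0$ by (c) and Lem.~\ref{lem:height}.

(S3) Let $v\in K(\rho')$. If $v\in K(\rho)$, then its successor is unchanged and lies in $H\subseteq F(\rho')$. Both $v$ and $v^+$ keep their heights, so $h_{v^+}>h_v$ still holds. If $v\notin K(\rho)$, then $v^+=u'$ by (d), and $h_{u'}=t+1>h_v$ by the previous paragraph. \qed
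\end{proof}

\begin{theorem}[separation]\label{thm:separation}
Let $w$ be sufficiently large and $1\le R\le2^w$. Every separating monotone circuit with at most $2^w$ nodes has depth greater than $R/2-1$.
\end{theorem}
\begin{proof}
Suppose the depth $d$ satisfies $d+1\le R/2$. Let $g$ be the output node. The family $X(g,\rho_0)$ is defined, by Lem.~\ref{lem:errors}. By (Y1), there is a state $u$ with $\psi_u=1$ such that $(g,\rho_0,u,\beta_u+1)$ is a frame. It is $1$-safe: (S1) holds because the circuit separates, $h_u=1$, and $\rho_0$ is empty.

Applying Lems.~\ref{lem:leaf} and~\ref{lem:step} alternately, we obtain $t$-safe frames for $t=1,\dots,d+1$. Their nodes are all gates, and they form a path to the output. This path has $d+1$ gates, a contradiction. \qed
\end{proof}

\begin{theorem}[main theorem]\label{thm:main}
Let $w$ be sufficiently large, $n=w^6$ and $m=w^{32}$, so that the games $\game_\theta(r)$ have at most $w^{39}$ states. Let $2^{-w}\le\varepsilon<1$ and $0<\theta\le\varepsilon$. Every $\varepsilon$-accurate monotone circuit has more than $2^w$ nodes, or has depth at least
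\[
\frac1{80\,\varepsilon}-2 .
\]
\end{theorem}
\begin{proof}
Put $R=\lfloor1/(40\varepsilon)\rfloor\le2^w$. If $R=0$, the depth bound is trivial. Otherwise $\theta\le1/(6R)$ and $2\varepsilon<1/(16R)$, so an $\varepsilon$-accurate circuit separates by Lem.~\ref{lem:gap}. If it has at most $2^w$ nodes, then by Thm.~\ref{thm:separation} its depth exceeds $R/2-1>1/(80\varepsilon)-3/2$. \qed
\end{proof}

The proof uses accuracy only on the test vectors, whose entries are multiples of $1/(8R)$. For $\theta=\varepsilon=2^{-w}$, all transition probabilities of the hard games thus have $O(w)$ bits.

\section{Consequences}\label{sec:consequences}
\paragraph{Optimality of VI}
Take $\theta=\varepsilon\ge2^{-w/2}$. The circuit of Prop.~\ref{prop:upper}.1 then has fewer than $2^w$ nodes, and depth $O(\varepsilon^{-1}\log(1/\varepsilon)\log w)$. Thm.~\ref{thm:main} shows that this depth is optimal up to the two logarithmic factors. Comparison with Prop.~\ref{prop:upper}.2 shows that the second player is responsible. Without Maximizer's choices, global propagation reduces the depth to polylogarithmic.

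\paragraph{Bounded Value Iteration}
\begin{corollary}\label{cor:bvi}
Assume the setting of Thm.~\ref{thm:main}. Consider an algorithm that computes bounds $L_j(r)\le\val_\theta(r)\le U_j(r)$ for $j=1,2,\dots$. Suppose that at least one of the two sequences is a coordinate of a monotone iteration of step size $S$ and step depth $d$. If
\[
jS\le2^w\qquad\text{and}\qquad jd<\frac1{80\,\varepsilon}-2,
\]
then $U_j(r)-L_j(r)>\varepsilon$ for some $r$.
\end{corollary}
\begin{proof}
Otherwise both bounds are $\varepsilon$-accurate. Composing $j$ steps of the monotone one gives a circuit with at most $jS$ nodes and depth at most $jd$, contrary to Thm.~\ref{thm:main}. \qed
\end{proof}
In particular, let $\theta=\varepsilon=2^{-w}$ and let each step have polynomial size. Then $2^w/\mathrm{poly}(w)$ iterations are needed, however the other bound is obtained. The algorithms of~\cite{Kelmendi18,PTHH20} compute their lower bounds by plain VI. The corollary says that no monotone form of global propagation can remove this bottleneck.

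\paragraph{Mean-Payoff Games}
Remove $\one$ and $\zero$ from Def.~\ref{def:game}, so that every move is deterministic. Give Maximizer's moves weight $0$, and give Minimizer's moves integer weights in $[-W,W]$. These weights are the inputs.

\begin{corollary}\label{cor:mpg}
Let $w$ be sufficiently large and $4\le W\le2^w$. Every monotone circuit that outputs $1$ when the mean-payoff value of $s_I$ is positive, and $0$ otherwise, has more than $2^w$ nodes or depth at least $W/8-2$.
\end{corollary}
\begin{proof}
Put $R=\lfloor W/4\rfloor$, and turn a test vector $r$ into the integer weights $8Rr_e-4R$. The potentials telescope along plays. So $\sigma$ guarantees an average of $1$ per round under $r^x$, and $\tau$ holds the average to $0$ under $r^y$. The change of variables is increasing, so it can be absorbed into the gates that read the inputs. The resulting circuit separates, and Thm.~\ref{thm:separation} applies. \qed
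\end{proof}
The linear dependence on $W$ in the classical algorithm of Zwick and Paterson~\cite{ZwickP96} is therefore unavoidable for monotone algorithms in this range of $W$.

\paragraph{Discussion}
The hypothesis of monotonicity cannot be weakened to allow even one subtraction. We adapt an observation of Rosenbloom~\cite{Rosenbloom97}. Round each input down to a multiple of $\varepsilon$, which changes the value by at most $\varepsilon$. Pack the results, as digits, into a single integer $z$. This takes $O(|E|)$ monotone gates. The value of the rounded game is some function $f(z)\in[0,1]$. The map $z\mapsto2z+f(z)$ is increasing on the integers, so it extends to a legal gate. Subtracting $2z$ from its output solves the game.

Thus the model is strong enough that a single non-monotone step makes it trivial. For the same reason, a bound of this generality cannot cover comparisons between computed estimates, such as those used to extract a strategy. The polynomial-time algorithm~\cite{OpenAILP,Fearnley26} makes comparisons of this kind throughout: it is driven by the signs of the Bellman residuals. Our result shows that every polynomial-time algorithm has to leave the monotone model somewhere.

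\section{Conclusions and Future Work}
We have shown that monotone algorithms for stochastic games need either exponentially many operations or essentially as many sequential steps as value iteration. Global propagation can ensure convergence, and it can accelerate one-player deterministic games exponentially. As long as it is monotone, it cannot accelerate two-player games in the worst case by more than logarithmic factors.

Several questions remain. Our size bound is $2^{N^{1/39}}$ for $N$ states, and the true exponent is presumably larger. The proof relies on the choices of both players, so it leaves open the monotone complexity of Markov decision processes. It also leaves open whether a gate of unbounded fan-in that solves such a process would help with games. On the algorithmic side, the result directs the search for a practical polynomial-time BVI towards methods that use residuals or strategies for \emph{both} bounds.

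\end{document}
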